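\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathscr E}
\newcommand{\PP}{\mathscr P}
\newcommand{\KK}{\mathscr K}
\newcommand{\CC}{\mathscr C}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\NN}{\mathscr N}
\newcommand{\RR}{\mathscr R}
\newcommand{\Sy}{\mathscr S}
\newcommand{\cA}{\mathscr A}
\newcommand{\DP}{\mathbf D_\alpha}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Sharp Poincar\'e Inequality for Dirichlet Distributions on Weighted Graphs and Infinite-Dimensional Generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
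\maketitle

\begin{abstract}
Let $\mu_\alpha$ be the Dirichlet distribution with parameter $\alpha\in(0,\infty)^{N+1}$, and let $(c_{ij})$ be the conductances of a connected graph on $N+1$ vertices. We prove that, for all $\alpha$ and $c$, the best constant $\lambda$ in the Poincar\'e inequality
$$\mu_\alpha(f^2)\le \frac1\lambda\int\sum_{i<j}c_{ij}x_ix_j(\partial_if-\partial_jf)^2\,\mu_\alpha(\dd x)+\mu_\alpha(f)^2$$
is attained by a polynomial of degree at most two, and by no other kind of function. The star with unit conductances is the case solved by Feng, Miclo and Wang. For the corresponding discrete model, the symmetric inclusion process, we show that any number $M\ge2$ of particles, labelled or not, has the spectral gap of two particles. This proves a conjecture of Kim and Sau. We also obtain explicit bounds, of the correct order on transitive graphs of bounded degree, and extend the sharp inequality to Ferguson's Dirichlet process.
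\end{abstract}

\section{Introduction}

Fix $N\ge1$ and $V=\{1,\dots,N+1\}$. Given $\alpha\in(0,\infty)^V$, write $\theta=\sum_i\alpha_i$ and $\pi_i=\alpha_i/\theta$. The Dirichlet distribution $\mu_\alpha$ is the probability measure on
$$\Delta:=\Big\{x\in[0,1]^V:\ \sum_{i\in V}x_i=1\Big\}$$
with density proportional to $\prod_ix_i^{\alpha_i-1}$. It describes the equilibrium frequencies of $N+1$ types in population genetics, and the equilibrium energies in several models of heat conduction.

We shall rely on the following description of a sample from a $\mu_\alpha$-distributed vector, which goes back to \cite{Ew,BM,An}. The individuals are first grouped according to an Ewens random partition with parameter $\theta$. Each group then receives an independent type with law $\pi$.

Let $c_{ij}=c_{ji}\ge0$, with $c_{ii}=0$, be conductances on $V$. If the types $i$ and $j$ exchange mass at rate $c_{ij}$, one is led to the diffusion on $\Delta$ generated by
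\begin{equation}\label{L}
L:=\sum_{i<j}c_{ij}\Big\{x_ix_j(\partial_i-\partial_j)^2+(\alpha_ix_j-\alpha_jx_i)(\partial_i-\partial_j)\Big\}.
\end{equation}
It is reversible with respect to $\mu_\alpha$, and is known as the Brownian energy process \cite{GKRV}. The complete graph $c_{ij}\equiv1$ gives the Wright--Fisher diffusion, whose spectral gap is $\theta$, see \cite{St}. Feng, Miclo and Wang \cite{FMW} treated the star, where $c_{i,N+1}=1$ for $i\le N$ and there are no other edges. They proved that for $N\ge2$ the gap is $\alpha_{N+1}$, and that the same value holds for a discrete model and in infinite dimensions. A Nash inequality for the star was later found in \cite{WZ}. In both examples the gap is attained by a linear function.

General graphs were studied by Kim and Sau. Let $\nu_1$ be the gap of the random walk with rates $c_{ij}\alpha_j$, which is the gap of $L$ on linear functions. They proved in \cite{KS1} that
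\begin{equation}\label{KS}
\min\{1,\min_i\alpha_i\}\,\nu_1\le\gap(L)\le\nu_1,
\end{equation}
and in \cite{KS2} that $\gap(L)<\nu_1$ can occur when $\alpha$ is small. Following a conjecture of Caputo for a related jump process, they conjectured in \cite{KS2} that two particles, or equivalently polynomials of degree two, always determine the gap. They confirmed this asymptotically for each fixed number of particles as $\alpha\to0$ along a ray. Such a statement is an analogue of Aldous' spectral gap conjecture, proved in \cite{CLR}. Recently Caputo, Quattropani and Sau \cite{CQS}, building on \cite{KQS}, established the reduction to degree two for a large class of jump processes on $\Delta$, including the Kipnis--Marchioro--Presutti (KMP) model and the harmonic process. Their proof goes through a dual Markov process, and they list the case of the diffusion \eqref{L} as open.

The main result of this paper settles the conjecture for all graphs and all parameters. We also identify the extremal functions, cover labelled particles, improve \eqref{KS}, and pass to the Dirichlet process on a Polish space. The proof starts from the description of samples recalled above. We bound the energy from below by two terms, one in which the groups perform independent random walks, and one which penalizes the merging of two groups. Modes slower than $\nu_1$ can then only come from functions of the partition. These are controlled by an inequality on partitions in which the graph no longer appears, and whose constants are exactly those of the two-particle problem.

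The results are stated in Section 2. Section 3 proves the inequality on partitions. In Section 4 we deduce the sharp Poincar\'e inequality for the discrete model and for the diffusion. Section 5 is devoted to the explicit bounds, and Section 6 to the infinite-dimensional case.

\section{Main Results}

Unless otherwise stated, the graph $\{ij:c_{ij}>0\}$ is connected. Under $\mu_\alpha$, conditionally on the other coordinates, $x_i/(x_i+x_j)$ has the beta law with parameters $(\alpha_i,\alpha_j)$. Integrating by parts in this variable gives, for $f\in C^1(\Delta)$ and $g\in C^2(\Delta)$,
\begin{equation}\label{IP}
-\mu_\alpha(fLg)=\int_\Delta\sum_{i<j}c_{ij}x_ix_j(\partial_if-\partial_jf)(\partial_ig-\partial_jg)\,\dd\mu_\alpha=:\EE(f,g).
\end{equation}
Hence $(\EE,C^1(\Delta))$ is closable in $L^2(\mu_\alpha)$. We denote its closure by $(\EE,\mathscr D(\EE))$ and its semigroup by $P_t$, and set
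$$\gap(L):=\inf\big\{\EE(f,f):\ f\in\mathscr D(\EE),\ \mu_\alpha(f)=0,\ \mu_\alpha(f^2)=1\big\}.$$
Let $\PP_d$ be the space of polynomials on $\Delta$ of degree at most $d$.

The gap will be expressed through two finite-dimensional quantities. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$ and of its tensor powers, and $L_0^2(\pi)$ for the functions of mean zero. The operator
$$\Lambda u(i):=\sum_jc_{ij}\alpha_j\{u(i)-u(j)\}$$
is self-adjoint on $L^2(\pi)$. Its eigenvalues on $L_0^2(\pi)$ are $0<\nu_1\le\dots\le\nu_N$. Put $\Lambda^{(2)}=\Lambda\otimes I+I\otimes\Lambda$.

Let $\Sy$ be the space of symmetric functions on $V^2$ which vanish on the diagonal. Each $\psi\in\Sy$ has a unique decomposition
\begin{equation}\label{dec}
\psi(i,j)=\psi_0+\tfrac12\{\psi_1(i)+\psi_1(j)\}+\psi_2(i,j)
\end{equation}
with $\psi_0\in\R$, $\psi_1\in L_0^2(\pi)$ and $\psi_2\in L_0^2(\pi)^{\otimes2}$ symmetric. With $\CC(\psi):=\sum_{i,j}c_{ij}\pi_i\pi_j\psi(i,j)^2$, define
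\begin{align*}
\QQ(\psi)&:=\frac{\la\psi_1,\Lambda\psi_1\ra}{\theta+2}+\la\psi_2,\Lambda^{(2)}\psi_2\ra+2\CC(\psi),\\
\NN(\psi)&:=\frac{\psi_0^2}{\theta+1}+\frac{\|\psi_1\|^2}{\theta+2}+\|\psi_2\|^2,\qquad\quad
\lambda_*:=\min_{0\ne\psi\in\Sy}\frac{\QQ(\psi)}{\NN(\psi)}>0.
\end{align*}

\begin{thm}\label{T1}
For all $\alpha$ and $c$,
$$\gap(L)=\min\big\{\EE(f,f):\ f\in\PP_2,\ \mu_\alpha(f)=0,\ \mu_\alpha(f^2)=1\big\}=\min\{\nu_1,\lambda_*\}=:\lambda.$$
Thus $\|P_t-\mu_\alpha\|_{L^2(\mu_\alpha)}=e^{-\lambda t}$ for $t\ge0$, and the sharp Poincar\'e inequality is
$$\mu_\alpha(f^2)\le\frac1\lambda\,\EE(f,f),\qquad f\in\mathscr D(\EE),\ \mu_\alpha(f)=0.$$
Every function giving equality belongs to $\PP_2$. If $\lambda<\nu_1$, these functions form a space of dimension one.
\end{thm}

Next we turn to the discrete model. A configuration of $M$ labelled particles is a point $z\in V^M$, with occupation numbers $\eta_i(z)=\#\{p:z_p=i\}$. Let $z^{p,j}$ be obtained from $z$ by moving particle $p$ to $j$, and let
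$$\cA_Mf(z):=\sum_{p=1}^M\sum_{j\in V}c_{z_pj}\{\alpha_j+\eta_j(z)\}\{f(z^{p,j})-f(z)\}.$$
This chain is irreducible, and reversible with respect to the weights
$$m(z):=\prod_{i\in V}[\alpha_i]_{\eta_i(z)},\qquad [a]_n:=a(a+1)\cdots(a+n-1),\quad[a]_0:=1.$$
The occupation numbers form a Markov chain, which jumps from $\eta$ to $\eta-e_i+e_j$ at rate $c_{ij}\eta_i(\alpha_j+\eta_j)$. This is the symmetric inclusion process. Its generator $\cA_M^{\rm sym}$ is the restriction of $\cA_M$ to symmetric functions. For the star it is the discrete model of \cite[Section 6]{FMW}.

\begin{thm}\label{T2}
For all $\alpha$, $c$ and $M\ge2$,
$$\gap(\cA_M)=\gap(\cA_M^{\rm sym})=\gap(\cA_2^{\rm sym})=\min\{\nu_1,\lambda_*\}.$$
\end{thm}

The second equality is the conjecture of \cite{KS2}. The analogue of the first one for the KMP model is proved in \cite{CQS}. Our third result makes the constant explicit in terms of Kemeny's constant $\kappa:=\sum_{l=1}^N\nu_l^{-1}$.

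\begin{thm}\label{T3}
\begin{enumerate}
\item[$(1)$] For all $\alpha$ and $c$,
$$\min\Big\{\nu_1,\frac{\theta+1}\kappa\Big\}\le\gap(L)\le\nu_1.$$
In particular, $\gap(L)\ge\min\{1,\frac{\theta+1}N\}\nu_1$, and $\gap(L)=\nu_1$ whenever $\theta\ge N-1$.
\item[$(2)$] If the graph is vertex-transitive of degree $q$, with unit conductances, and $\alpha$ is constant, then
$$\gap(L)\le\min\Big\{\nu_1,\ 8q^2\,\frac{\theta+1}\kappa\Big\}.$$
\item[$(3)$] Let $N\ge2$ and let the graph be a star with centre $N+1$ and conductances $c_i:=c_{i,N+1}>0$. Then $\gap(L)=\nu_1$ for all $\alpha$, and $\nu_1$ is the least eigenvalue of the $N\times N$ matrix $\alpha_{N+1}{\rm diag}(c_i)+vv^{\top}$, where $v_i=\sqrt{c_i\alpha_i}$.
\end{enumerate}
\end{thm}

Since $(\theta+1)/N>\min_i\alpha_i$, assertion (1) improves \eqref{KS}, and it replaces the smallest parameter by their average. When $c_i\equiv1$, assertion (3) gives the value $\alpha_{N+1}$ of \cite{FMW}.

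As an illustration, take the torus $(\mathbb Z/\ell\mathbb Z)^d$ with $\ell\ge3$, unit conductances and $\alpha_i\equiv\varepsilon$. The eigenvalues of $\Lambda$ are $2\varepsilon\sum_{r\le d}\{1-\cos(2\pi k_r/\ell)\}$, $k\in(\mathbb Z/\ell\mathbb Z)^d$. So $\nu_1\asymp\varepsilon\ell^{-2}$ and $\kappa\asymp s_d(\ell)/\varepsilon$, where $s_d(\ell)$ is $\ell^2$, $\ell^2\log\ell$ or $\ell^d$ according as $d=1$, $d=2$ or $d\ge3$. Therefore
$$\gap(L)\asymp\varepsilon\min\Big\{\frac1{\ell^2},\ \frac{1+\varepsilon\ell^d}{s_d(\ell)}\Big\},$$
with constants depending only on $d$. For $\varepsilon\le\ell^{-d}$ this is the order $\varepsilon/s_d(\ell)$ anticipated in \cite{KS2}; when $d\ge2$ it shows that quadratic functions are really needed. On the other hand, for each fixed $\varepsilon>0$ we have $\gap(L)=\nu_1$ exactly, once $\ell$ is large.

Finally, we consider the infinite-dimensional setting. Let $\alpha$ now be a finite nonzero Borel measure on a Polish space $E$, not concentrated at one point. Let $\DP$ be the law of Ferguson's Dirichlet process \cite{Fe}, a random probability measure $\rho$ on $E$ with parameter $\alpha$. Let $c\ge0$ be a symmetric measurable function on $E^2$, integrable with respect to $\alpha\otimes\alpha$. Denote by $\mathscr FC^2$ the class of functions
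$$f(\rho)=F(\rho(B_1),\dots,\rho(B_n)),$$
where $n\ge2$, $F\in C^2(\R^n)$, and $(B_i)$ is a Borel partition of $E$ with all $\alpha(B_i)>0$. Let $\mathscr F\PP_2$ be the subclass for which $F$ is a polynomial of degree at most two. With $\nabla f(\rho):=\sum_i(\partial_iF)1_{B_i}$, set
$$\EE^{(\infty)}(f,f):=\frac12\int\DP(\dd\rho)\int_{E^2}c(s,t)\{\nabla f(\rho)(s)-\nabla f(\rho)(t)\}^2\rho(\dd s)\rho(\dd t).$$

\begin{thm}\label{T4}
\begin{enumerate}
\item[$(1)$] The form $(\EE^{(\infty)},\mathscr FC^2)$ is closable in $L^2(\DP)$, and its closure is a symmetric Dirichlet form.
\item[$(2)$] Its spectral gap equals
$$\lambda^{(\infty)}:=\inf\big\{\EE^{(\infty)}(f,f):\ f\in\mathscr F\PP_2,\ \DP(f)=0,\ \DP(f^2)=1\big\}.$$
\end{enumerate}
\end{thm}

The infinite-dimensional form of \cite{FMW} corresponds to the star on $E=\mathbb N\cup\{\infty\}$ with centre $\infty$.

\section{An inequality on partitions}

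In this section only $\theta>0$ and $M\ge2$ are involved. For a nonempty finite set $A$ let $w_A:=(|A|-1)!$. Give a partition $P$ of a finite set the Ewens weight
$$W(P):=\prod_{A\in P}\theta w_A.$$
Unless otherwise stated, $P$ ranges over the partitions of $[M]:=\{1,\dots,M\}$. For $r=0,1,2$, let $\KK_r$ be the space of real functions of $(P,I)$, where $I$ is a set of $r$ blocks of $P$, with the inner product
$$\la Z,Z'\ra_r:=\sum_PW(P)\sum_{I\subset P,\,|I|=r}Z(P,I)Z'(P,I).$$
If $e=\{A,B\}$ is a pair of blocks of $P$, let $P^e=P^{AB}$ be the partition obtained by merging them. Define $\nabla_0:\KK_0\to\KK_2$ and $\nabla_1:\KK_1\to\KK_2$ by
\begin{align*}
\nabla_0g(P,\{A,B\})&:=g(P)-g(P^{AB}),\\
\nabla_1G(P,\{A,B\})&:=G(P,A)+G(P,B)-G(P^{AB},A\cup B).
\end{align*}

\begin{prp}\label{P}
Let $g\in\KK_0$ with $\sum_PW(P)g(P)=0$. There exists $Z\in\KK_2$ such that
$$\nabla_0^*Z=g,\qquad\|Z\|_2^2\le\frac{\|g\|_0^2}{\theta+1},\qquad\|\nabla_1^*Z\|_1^2\le\frac{\theta+2}{\theta+1}\,\|g\|_0^2.$$
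\end{prp}

The first bound says that a certain split-merge chain has spectral gap at least $\theta+1$. This chain is formally a limit of the KMP model on large complete graphs, and we borrow three ideas from the study of such models. Commuting moves are handled by a Bochner-type identity as in \cite{BCDP}. What remains is a problem with three components, as in \cite{Ca}. That problem is solved by triangularity on polynomials, as in \cite{CCL}. The bound on $\nabla_1^*Z$ will come out of the same expansion.

We begin with the three-component problem. We write $(A,B)\vdash C$ and $(A,B,D)\vdash C$ for ordered partitions of $C$ into nonempty parts.

\begin{lem}\label{L3}
Let $C$ be a nonempty finite set, and let $u$ be a function on its subsets with $u(\emptyset)=0$ and $u(A)=u(C\setminus A)$. Then
\begin{multline}\label{three}
\sum_{(A,B,D)\vdash C}w_Aw_Bw_D\{u(A)^2-2u(A)u(B)\}+\frac1{w_C}\Big(\sum_{(A,B)\vdash C}w_Aw_Bu(A)\Big)^2\\
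\ge2\sum_{(A,B)\vdash C}w_Aw_Bu(A)^2.
\end{multline}
\end{lem}

\begin{proof}
Equip the space $\mathscr U$ of such functions with the inner product $(u,v)=\sum_{(A,B)\vdash C}w_Aw_Bu(A)v(A)$. For any function $u$ on the subsets of $C$, let
\begin{align*}
\Gamma u(K)&:=\sum_{(B,D)\vdash K}\frac{w_Bw_D}{w_K}\{u(K)-u(B)-u(D)\},\qquad K\subset C,\\
Tu(A)&:=\tfrac12\{\Gamma u(A)+\Gamma u(C\setminus A)-\Gamma u(C)\},
\end{align*}
empty sums being zero. Then $T$ maps $\mathscr U$ to itself. For $u,v\in\mathscr U$, using $u(C\setminus A)=u(A)$ and $u(C)=0$, we find
\begin{align*}
(v,Tu)={}&\sum_{(A,B,D)\vdash C}w_Aw_Bw_D\,v(A)\{u(A)-2u(B)\}\\
&+\frac1{w_C}\Big(\sum_{(A,B)\vdash C}w_Aw_Bu(A)\Big)\Big(\sum_{(A,B)\vdash C}w_Aw_Bv(A)\Big).
\end{align*}
So $T$ is self-adjoint on $\mathscr U$, and \eqref{three} states that its eigenvalues are at least $2$.

For nonempty $R\subset C$ let $\chi_R(A)=1_{\{R\subset A\}}$. When $(B,D)\vdash K$, the quantity $\chi_R(K)-\chi_R(B)-\chi_R(D)$ equals $1$ if $R\subset K$ and $R$ meets both $B$ and $D$, and it equals $0$ otherwise. Since $w_Bw_D/w_K=\int_0^1t^{|B|-1}(1-t)^{|D|-1}\dd t$, we obtain
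$$\Gamma\chi_R=\gamma_{|R|}\chi_R,\qquad\gamma_r:=\int_0^1\frac{1-t^r-(1-t)^r}{t(1-t)}\,\dd t.$$
Note that $\gamma_r\ge\gamma_2=2$ for $r\ge2$.

Now let $0\ne u\in\mathscr U$ be an eigenfunction of $T$. Expand $u=\sum_{R\ne\emptyset}\hat u_R\chi_R$ as a multilinear polynomial in the variables $1_{\{p\in A\}}$, $p\in C$, and let $r\ge1$ be its degree. Replacing $A$ by $C\setminus A$ multiplies the part of degree $r$ by $(-1)^r$, so $r$ is even. Hence the part of degree $r$ in $Tu$ is $\gamma_r$ times that in $u$. The eigenvalue is therefore $\gamma_r\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
The kernel of $\nabla_0$ consists of the constants. So there is $\phi\in\KK_0$ with $\nabla_0^*\nabla_0\phi=g$. We take $Z=\nabla_0\phi$, and write $Z_e(P)=Z_{AB}(P)$ for its value at $(P,e)$, $e=\{A,B\}$.

(a) For a block $C\in P$, let
$$S_C(P):=\frac\theta{2w_C}\sum_{(A,B)\vdash C}w_Aw_BZ_{AB}(P_{A|B}),$$
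where $P_{A|B}$ is obtained by splitting $C$ into $A$ and $B$. As $W(P_{A|B})=W(P)\theta w_Aw_B/w_C$, for every $G\in\KK_1$ we have
\begin{equation}\label{rev}
\sum_PW(P)\sum_{C\in P}S_C(P)G(P,C)=\sum_PW(P)\sum_{\{A,B\}\subset P}Z_{AB}(P)G(P^{AB},A\cup B).
\end{equation}
It follows that
$$\nabla_0^*Z(P)=\sum_eZ_e(P)-\sum_CS_C(P),\qquad\nabla_1^*Z(P,A)=\sum_{B\ne A}Z_{AB}(P)-S_A(P).$$
Expanding the squares gives
\begin{equation}\label{exp}
\|\nabla_0^*Z\|_0^2=\|Z\|_2^2+I_3+I_4,\qquad\|\nabla_1^*Z\|_1^2=2\|Z\|_2^2+I_3,
\end{equation}
with
\begin{align*}
I_3&:=\sum_PW(P)\Big\{\sum_{A,B,D}Z_{AB}Z_{AD}-2\sum_{C,D}S_CZ_{CD}+\sum_CS_C^2\Big\},\\
I_4&:=\sum_PW(P)\Big\{\sum_{e\cap e'=\emptyset}Z_eZ_{e'}-2\sum_{e,\,C\notin e}Z_eS_C+\sum_{C,C'}S_CS_{C'}\Big\}.
\end{align*}
Here all functions are evaluated at $P$. Sums over several blocks run over ordered tuples of distinct blocks of $P$, and $(e,e')$ runs over ordered pairs of disjoint two-element subsets of $P$. We shall show that
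\begin{equation}\label{I34}
I_4\ge0,\qquad I_3\ge\theta\|Z\|_2^2.
\end{equation}
By \eqref{exp}, this yields $\|g\|_0^2\ge(\theta+1)\|Z\|_2^2$ and $\|\nabla_1^*Z\|_1^2\le\|g\|_0^2+\|Z\|_2^2$, which prove the proposition.

(b) Apply \eqref{rev} once to the second term of $I_4$ and twice to the third. Since merges of disjoint pairs commute, we get
$$I_4=\sum_PW(P)\sum_{e\cap e'=\emptyset}\{Z_e(P)-Z_e(P^{e'})\}\{Z_{e'}(P)-Z_{e'}(P^e)\}.$$
Both factors equal $\phi(P)-\phi(P^e)-\phi(P^{e'})+\phi((P^e)^{e'})$. Hence $I_4\ge0$.

(c) By \eqref{rev} again,
\begin{equation}\label{I3}
I_3=\sum_PW(P)\sum_{A,B,D}Z_{AB}(P)\{Z_{AD}(P)-Z_{A\cup B,D}(P^{AB})\}+\sum_QW(Q)\sum_{C\in Q}S_C(Q)^2.
\end{equation}
We group the terms of the first sum according to $C=A\cup B\cup D$ and the partition $Q$ obtained from $P$ by merging $A$, $B$ and $D$. Thus $W(P)=W(Q)\theta^2w_Aw_Bw_D/w_C$. Fix $(Q,C)$, and define
$$u(A):=\phi(Q_{A|C\setminus A})-\phi(Q)\quad(\emptyset\ne A\subsetneq C),\qquad u(\emptyset)=u(C):=0.$$
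With $t=\phi(P)-\phi(Q)$, the summand in the first sum of \eqref{I3} is $\{t-u(D)\}\{t-u(B)-u(D)\}$. Its average over the six orderings of $A,B,D$ equals
$$\Big(t-\frac{u(A)+u(B)+u(D)}2\Big)^2+\frac{u(A)^2+u(B)^2+u(D)^2}{12}-\frac{u(A)u(B)+u(B)u(D)+u(D)u(A)}6.$$
This is at least the average of $\frac14\{u(A)^2-2u(A)u(B)\}$ over the same orderings. Moreover,
$$S_C(Q)=\frac\theta{2w_C}\sum_{(A,B)\vdash C}w_Aw_Bu(A),\qquad
\theta\|Z\|_2^2=\sum_Q\sum_{C\in Q}\frac{\theta^2W(Q)}{2w_C}\sum_{(A,B)\vdash C}w_Aw_Bu(A)^2.$$
Consequently $I_3-\theta\|Z\|_2^2$ is at least the sum over $(Q,C)$ of $\theta^2W(Q)/(4w_C)$ times the difference between the two sides of \eqref{three}. Lemma \ref{L3} now completes the proof of \eqref{I34}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We work first with $M\ge2$ labelled particles. The weight $m(z)$ and the numbers $\eta_i(z)$ make sense for any finite set of labels. For $f$ on $V^M$ put $\|f\|_m^2:=\sum_zm(z)f(z)^2$ and $\EE_M(f):=-\sum_zm(z)f(z)\cA_Mf(z)$. By reversibility,
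\begin{equation}\label{EM}
\EE_M(f)=\sum_{i<j}c_{ij}\sum_{p=1}^M\sum_{\xi\in V^{[M]\setminus\{p\}}}m(\xi)\{\alpha_i+\eta_i(\xi)\}\{\alpha_j+\eta_j(\xi)\}\{f(\xi,i^{\{p\}})-f(\xi,j^{\{p\}})\}^2,
\end{equation}
where $i^A$ means that all particles with labels in $A$ sit at $i$.

Given a partition $P$, let $y=(y_A)_{A\in P}$ be independent with law $\pi$. Let $F_P(y)$ be the value of $f$ at the configuration in which each block $A$ sits at $y_A$. Recall that $[a]_n$ is the sum of $a^{\#\text{cycles}}$ over all permutations of $n$ points, and that a set $A$ carries $w_A$ cyclic permutations. This gives, for any finite set of labels,
\begin{equation}\label{lift}
\sum_zm(z)f(z)=\sum_PW(P)\,\E F_P.
\end{equation}
Singling out the cycle through the point $n+1$ gives also
\begin{equation}\label{cyc}
[a]_{n+1}=a\sum_{A\subset[n]}|A|!\,[a]_{n-|A|}.
\end{equation}

Let $\Lambda_A$ denote $\Lambda$ acting on the variable $y_A$. For a pair $e=\{A,B\}\subset P$, put $\varphi(i,j)=\E(F_P\mid y_A=i,\,y_B=j)$, and define $\psi^{P,e}\in\Sy$ by
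\begin{equation}\label{psi}
\psi^{P,e}(i,j):=\tfrac12\{\varphi(i,j)+\varphi(j,i)-\varphi(i,i)-\varphi(j,j)\}.
\end{equation}

\begin{lem}\label{LE}
For every $f$ on $V^M$,
$$\EE_M(f)\ge\sum_PW(P)\Big\{\sum_{A\in P}\la F_P,\Lambda_AF_P\ra+2\sum_e\CC(\psi^{P,e})\Big\}.$$
Equality holds if $M=2$ and $f$ is symmetric.
\end{lem}

\begin{proof}
We use the following discrete Hardy inequality. For real numbers $h_0,\dots,h_n$ and $\tilde h_a:=h_a-\frac anh_n-\frac{n-a}nh_0$,
\begin{equation}\label{hardy}
\sum_{a=0}^{n-1}(h_{a+1}-h_a)^2\ge\frac{(h_n-h_0)^2}n+2\sum_{a=1}^{n-1}\frac{\tilde h_a^2}{a(n-a)},
\end{equation}
with equality for $n\le2$. Indeed, the left side equals $(h_n-h_0)^2/n+\sum_a(\tilde h_{a+1}-\tilde h_a)^2$. The sequence $b_a=a(n-a)$ satisfies $2b_a-b_{a-1}-b_{a+1}=2$. So summation by parts shows that the difference of the two sides is $\sum_{a=1}^{n-2}b_ab_{a+1}(\tilde h_{a+1}/b_{a+1}-\tilde h_a/b_a)^2$.

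By \eqref{cyc}, the weight in \eqref{EM} is
$$m(\xi)\{\alpha_i+\eta_i(\xi)\}\{\alpha_j+\eta_j(\xi)\}=\alpha_i\alpha_j\sum_{A\subset\xi^{-1}(i)}\ \sum_{B\subset\xi^{-1}(j)}|A|!\,|B|!\,m(\zeta),$$
where $\zeta$ is the restriction of $\xi$ to the complement of $C:=A\cup B\cup\{p\}$. For fixed $i,j,C,\zeta$ and $A\subset C$, write $h(A)=f(\zeta,i^A,j^{C\setminus A})$. There are $|A|!\,|B|!$ orderings of $C$ which list first $A$, then $p$, then $B$. Hence
$$\EE_M(f)=\sum_{i<j}c_{ij}\alpha_i\alpha_j\sum_{\emptyset\ne C\subset[M]}\ \sum_{\zeta\in V^{[M]\setminus C}}m(\zeta)\sum_{\text{orderings of }C}\ \sum_{a=0}^{|C|-1}\{h(A_{a+1})-h(A_a)\}^2,$$
where $A_a$ consists of the first $a$ elements in the ordering. By \eqref{hardy}, the sum over orderings is at least
\begin{equation}\label{two}
w_C\{h(C)-h(\emptyset)\}^2+2\sum_{(A,B)\vdash C}w_Aw_B\,\delta_{A,B,\zeta}(i,j)^2,
\end{equation}
where
$$\delta_{A,B,\zeta}(i,j):=f(\zeta,i^A,j^B)-\frac{|A|}{|C|}f(\zeta,i^C)-\frac{|B|}{|C|}f(\zeta,j^C).$$

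We have $\la u,\Lambda u\ra=\theta\sum_{i<j}c_{ij}\pi_i\pi_j\{u(i)-u(j)\}^2$. Applying \eqref{lift} to the sum over $\zeta$, we see that the first term of \eqref{two} contributes $\sum_PW(P)\sum_{C\in P}\la F_P,\Lambda_CF_P\ra$. Since $\delta_{A,B,\zeta}(i,j)=\delta_{B,A,\zeta}(j,i)$, the second term contributes
$$2\sum_PW(P)\sum_{\{A,B\}\subset P}\E\,\CC(\delta_{A,B,\zeta}),$$
where $\zeta$ is now the random configuration of the other blocks of $P$. The form $\CC$ is nonnegative on all functions on $V^2$ and invariant under the exchange of $i$ and $j$. It therefore does not increase when we average $\delta_{A,B,\zeta}$ over $\zeta$ and symmetrize in $(i,j)$. These two operations produce $\psi^{P,\{A,B\}}$. If $M=2$ and $f$ is symmetric, every step is an equality.
\end{proof}

\begin{lem}\label{L2}
We have $\gap(\cA_2^{\rm sym})=\min\{\nu_1,\lambda_*\}$. If this number is less than $\nu_1$, it is a simple eigenvalue of $-\cA_2^{\rm sym}$.
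\end{lem}

\begin{proof}
Write a symmetric function on $V^2$ as $f(i,j)=\psi(i,j)+\frac12\{h(i)+h(j)\}$ with $\psi\in\Sy$, and let $h=h_0+h_1$ with $h_0\in\R$ and $h_1\in L_0^2(\pi)$. The two partitions of $[2]$ have weights $\theta$ and $\theta^2$. By \eqref{lift} and Lemma \ref{LE},
\begin{align*}
\textstyle\sum_zm(z)f(z)&=\theta h_0+\theta^2(\psi_0+h_0),\\
\|f\|_m^2&=\theta(h_0^2+\|h_1\|^2)+\theta^2\big\{(\psi_0+h_0)^2+\tfrac12\|\psi_1+h_1\|^2+\|\psi_2\|^2\big\},\\
\EE_2(f)&=\theta\la h_1,\Lambda h_1\ra+\theta^2\big\{\tfrac12\la\psi_1+h_1,\Lambda(\psi_1+h_1)\ra+\la\psi_2,\Lambda^{(2)}\psi_2\ra+2\CC(\psi)\big\}.
\end{align*}
So $f$ has mean zero if and only if $h_0=-\theta\psi_0/(\theta+1)$. In that case, with $u:=h_1+\theta\psi_1/(\theta+2)$, completing the square gives
$$\|f\|_m^2=\theta^2\NN(\psi)+\frac{\theta(\theta+2)}2\|u\|^2,\qquad\EE_2(f)=\theta^2\QQ(\psi)+\frac{\theta(\theta+2)}2\la u,\Lambda u\ra.$$
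The pair $(\psi,u)$ ranges freely over $\Sy\times L_0^2(\pi)$, whence the first assertion. If $\lambda_*<\nu_1$, minimizers have $u=0$. Since $\QQ\ge\nu_1\NN$ on the hyperplane $\{\psi_0=0\}$, the space of minimizers meets this hyperplane only at $0$, so it has dimension one.
\end{proof}

The next proposition is the core of the proof. We use Hoeffding's orthogonal decomposition \cite{Ho}
$$F_P=\sum_{I\subset P}F_{P,I},$$
in which $F_{P,I}$ depends only on $(y_A)_{A\in I}$ and has mean zero in each of these variables.

\begin{prp}\label{PM}
Let $\lambda=\min\{\nu_1,\lambda_*\}$ and $M\ge2$. If $\sum_zm(z)f(z)=0$, then
$$\EE_M(f)\ge\lambda\|f\|_m^2+2\nu_1\sum_PW(P)\sum_{I\subset P,\,|I|\ge3}\|F_{P,I}\|^2.$$
\end{prp}

\begin{proof}
Since $\lambda\le\nu_1$, the quadratic forms
$$|u|_\lambda^2:=\la u,(\Lambda-\lambda)u\ra\ \text{ on }L_0^2(\pi),\qquad\RR(\psi):=\la\psi_2,(\Lambda^{(2)}-\lambda)\psi_2\ra+2\CC(\psi)\ \text{ on }\Sy$$
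are nonnegative. Since $\lambda\le\lambda_*$,
\begin{equation}\label{2p}
\frac{\lambda\psi_0^2}{\theta+1}\le\frac{|\psi_1|_\lambda^2}{\theta+2}+\RR(\psi),\qquad\psi\in\Sy.
\end{equation}

(a) Put $g(P)=F_{P,\emptyset}$ and $G(P,A)=F_{P,\{A\}}\in L_0^2(\pi)$. By \eqref{lift}, $\sum_PW(P)g(P)=0$. For $e=\{A,B\}\subset P$, the function $\varphi$ in \eqref{psi} is
$$\varphi(i,j)=g(P)+G(P,A)(i)+G(P,B)(j)+F_{P,e}(i,j).$$
Two blocks at the same site give the same configuration as their union at that site. Therefore
$$\varphi(i,i)=g(P^{AB})+G(P^{AB},A\cup B)(i).$$
So the components \eqref{dec} of $\psi^{P,e}$ are
\begin{equation}\label{comp}
\psi_0^{P,e}=\nabla_0g(P,e),\qquad\psi_1^{P,e}=\nabla_1G(P,e),\qquad\psi_2^{P,e}(i,j)=\tfrac12\{F_{P,e}(i,j)+F_{P,e}(j,i)\},
\end{equation}
where $\nabla_1$ acts on vector-valued functions coordinatewise.

(b) The operators $\Lambda_A$ preserve Hoeffding's decomposition, so
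$$\sum_{A\in P}\la F_P,\Lambda_AF_P\ra-\lambda\|F_P\|^2=\sum_{I\subset P}\Big\la F_{P,I},\Big(\sum_{A\in I}\Lambda_A-\lambda\Big)F_{P,I}\Big\ra.$$
The term $I=\emptyset$ is $-\lambda g(P)^2$, and the term $I=\{A\}$ is $|G(P,A)|_\lambda^2$. A term with $|I|=2$ does not increase when $F_{P,I}$ is symmetrized, because $\Lambda^{(2)}-\lambda$ is nonnegative on $L_0^2(\pi)^{\otimes2}$ and commutes with the exchange of variables. A term with $|I|\ge3$ is at least $(3\nu_1-\lambda)\|F_{P,I}\|^2\ge2\nu_1\|F_{P,I}\|^2$. Set
$$J_1:=\sum_PW(P)\sum_{A\in P}|G(P,A)|_\lambda^2,\qquad J_2:=\sum_PW(P)\sum_e\RR(\psi^{P,e}).$$
By Lemma \ref{LE} and \eqref{lift} applied to $f^2$,
$$\EE_M(f)-\lambda\|f\|_m^2\ge-\lambda\|g\|_0^2+J_1+J_2+2\nu_1\sum_PW(P)\sum_{|I|\ge3}\|F_{P,I}\|^2.$$
It remains to show that $\lambda\|g\|_0^2\le J_1+J_2$, and we may assume $g\ne0$.

(c) Take $Z$ from Proposition \ref{P}, and form the single two-particle function
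$$\psi:=\sum_PW(P)\sum_eZ_e(P)\,\psi^{P,e}\in\Sy.$$
By \eqref{comp},
$$\psi_0=\la Z,\nabla_0g\ra_2=\|g\|_0^2,\qquad\psi_1=\sum_PW(P)\sum_{A\in P}\nabla_1^*Z(P,A)\,G(P,A).$$
The triangle inequality for the seminorms $|\cdot|_\lambda$ and $\sqrt\RR$, followed by the Cauchy--Schwarz inequality, gives
$$|\psi_1|_\lambda^2\le\|\nabla_1^*Z\|_1^2\,J_1\le\frac{\theta+2}{\theta+1}\|g\|_0^2J_1,\qquad\RR(\psi)\le\|Z\|_2^2\,J_2\le\frac{\|g\|_0^2}{\theta+1}J_2.$$
Inserting these bounds into \eqref{2p}, we obtain $\lambda\|g\|_0^4\le\|g\|_0^2(J_1+J_2)$, as required.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T1} and \ref{T2}]
We first recall the correspondence between particles and polynomials, see \cite{KS1}. For a symmetric function $f$ on $V^M$, regarded also as a function of $\eta$, let
$$\hat f(x):=\sum_{z\in V^M}f(z)x_{z_1}\cdots x_{z_M}=M!\sum_\eta f(\eta)\frac{x^\eta}{\eta!}.$$
Since $\sum_ix_i=1$ on $\Delta$, the map $f\mapsto\hat f$ is a bijection onto $\PP_M$, and it fixes the constants. From \eqref{L},
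$$L\frac{x^\eta}{\eta!}=\sum_{i\ne j,\ \eta_i\ge1}c_{ij}\Big\{(\eta_j+1)(\alpha_i+\eta_i-1)\frac{x^{\eta-e_i+e_j}}{(\eta-e_i+e_j)!}-\eta_i(\alpha_j+\eta_j)\frac{x^\eta}{\eta!}\Big\}.$$
This says that $L\hat f=\widehat{\cA_Mf}$. Thus $L|_{\PP_M}$ and $\cA_M^{\rm sym}$ have the same eigenvalues with the same multiplicities, and by \eqref{IP},
\begin{equation}\label{iso}
\gap(\cA_M^{\rm sym})=\min\big\{\EE(f,f):\ f\in\PP_M,\ \mu_\alpha(f)=0,\ \mu_\alpha(f^2)=1\big\}.
\end{equation}
The right side is nonincreasing in $M$. Hence Proposition \ref{PM} and Lemma \ref{L2} give, for $M\ge2$,
$$\lambda\le\gap(\cA_M)\le\gap(\cA_M^{\rm sym})\le\gap(\cA_2^{\rm sym})=\lambda.$$
This proves Theorem \ref{T2}. As polynomials are dense in $C^1(\Delta)$, \eqref{iso} also gives the formula for $\gap(L)$ in Theorem \ref{T1}.

Now let $\hat f\in\PP_M$ satisfy $-L\hat f=\lambda\hat f$. Then $f$ has mean zero and $\EE_M(f)=\lambda\|f\|_m^2$. By Proposition \ref{PM}, $F_{P,I}=0$ for $|I|\ge3$. Taking for $P$ the partition into singletons, we see that $f$ is a sum of functions of at most two coordinates. Hence $\hat f\in\PP_2$.

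Finally, a function giving equality in the Poincar\'e inequality lies in the eigenspace of $-L$ for $\lambda$. So does its orthogonal projection onto the invariant subspace $\PP_M$, and this projection therefore belongs to $\PP_2$. Letting $M\to\infty$ shows that the function itself is in $\PP_2$. The last assertion of Theorem \ref{T1} then follows from Lemma \ref{L2}.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $(u_l)_{l\le N}$ be an orthonormal basis of $L_0^2(\pi)$ with $\Lambda u_l=\nu_lu_l$.

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Let $\lambda'=\min\{\nu_1,(\theta+1)/\kappa\}$. For $\psi\in\Sy$ write $\psi_2=\sum_{k,l}H_{kl}\,u_k\otimes u_l$. Averaging the identity $\psi(i,i)=0$ with respect to $\pi$ gives $\psi_0=-\sum_lH_{ll}$. Therefore
$$\la\psi_2,(\Lambda^{(2)}-\lambda')\psi_2\ra\ge\sum_l\nu_lH_{ll}^2\ge\frac{\psi_0^2}\kappa\ge\frac{\lambda'\psi_0^2}{\theta+1}.$$
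Since also $\la\psi_1,(\Lambda-\lambda')\psi_1\ra\ge0$ and $\CC(\psi)\ge0$, we have $\QQ\ge\lambda'\NN$. So $\lambda_*\ge\lambda'$, and Theorem \ref{T1} gives the bounds. The remaining claims follow from $\kappa\le N/\nu_1$.

(2) Let $n=N+1$ and $\alpha_i\equiv\varepsilon$, so that $\la u,\Lambda u\ra=\frac\varepsilon n\sum\{u(i)-u(j)\}^2$, the sum being over the edges. Suppose that $\psi\in\Sy$ is invariant under the automorphisms of the graph, vanishes on the edges, and has $\psi_0\ne0$. Then $\psi_1=0$ and $\CC(\psi)=0$, whence
\begin{equation}\label{test}
\lambda_*\le(\theta+1)\,\la\psi,\Lambda^{(2)}\psi\ra/\psi_0^2.
\end{equation}

Assume first that $\kappa\ge n/\varepsilon$, and consider
$$r(i,j):=\sum_l\frac{\{u_l(i)-u_l(j)\}^2}{\nu_l}=\sup_{0\ne u\in L_0^2(\pi)}\frac{\{u(i)-u(j)\}^2}{\la u,\Lambda u\ra}.$$
This function is invariant, and $r\le n/\varepsilon\le\kappa$ on the edges. By transitivity, $\sum_l\nu_l^{-1}u_l(i)^2=\kappa$ for every $i$. So $r=2\kappa-2\sum_l\nu_l^{-1}u_l\otimes u_l$, which has mean $2\kappa$ and satisfies $\la r,\Lambda^{(2)}r\ra=8\kappa$. The truncation $\psi=(r-\kappa)^+$ then has $\psi_0\ge\kappa$ and $\la\psi,\Lambda^{(2)}\psi\ra\le8\kappa$. By \eqref{test}, $\lambda_*\le8(\theta+1)/\kappa$.

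Assume next that $\kappa<n/\varepsilon$ and $n\ge2q+2$. Let $\psi$ be the indicator of the pairs at distance at least two. Then $\psi_0\ge\frac12$. At most $q^2$ edges leave a ball of radius one, so $\la\psi,\Lambda^{(2)}\psi\ra\le2\varepsilon q^2/n\le2q^2/\kappa$. By \eqref{test}, $\lambda_*\le8q^2(\theta+1)/\kappa$.

Lastly, if $n\le2q+1$, then $\nu_1\le N/\kappa\le2q/\kappa$. In all cases the assertion follows from Theorem \ref{T1}.

(3) Put $\beta=\alpha_{N+1}$ and order the leaves so that $c_1\le\dots\le c_N$. As in \cite{FMW}, we use the coordinates $x_1,\dots,x_N$ and keep only the terms of highest degree. The eigenvalues of $-L$ on $\PP_d/\PP_{d-1}$ are then those of the operator
$$\beta\sum_{i\le N}c_ix_i\partial_i+SS^*$$
on homogeneous polynomials of degree $d$. Here $S$ is multiplication by $x_1+\dots+x_N$, and $S^*=\sum_ic_i(x_i\partial_i^2+\alpha_i\partial_i)$. The operator $S^*$ is the adjoint of $S$ for the inner product in which the monomials are orthogonal and $x^k$ has squared norm $\prod_ic_i^{k_i}k_i!\,[\alpha_i]_{k_i}$. We compute in the basis of normalized monomials.

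For $d=1$ we obtain the matrix $K:=\beta\,{\rm diag}(c_i)+vv^\top$. Since $L\sum_iu(i)x_i=-\sum_i\Lambda u(i)x_i$, its least eigenvalue is $\nu_1$. We have $\beta c_1\le\nu_1\le\beta c_2$, as some nonzero vector supported on the first two coordinates is orthogonal to $v$.

For $d=2$, let $p$ have coordinates $(p_{ij})_{i\le j}$. The first coordinate of $S^*p$ is $\tau v_1p_{11}+\sum_{j\ge2}v_jp_{1j}$, where $\tau^2=2(1+\alpha_1)/\alpha_1>1$. Put $b=(\tau p_{11},p_{12},\dots,p_{1N})$. Using first $\nu_1\le\beta c_2$ and then $\beta c_1\le\nu_1$, we get
\begin{align*}
\sum_{i\le j}\{\beta(c_i+c_j)-\nu_1\}p_{ij}^2+\|S^*p\|^2&\ge\sum_j(\beta c_j-\nu_1)p_{1j}^2+(v\cdot b)^2\\
&\ge b\cdot(K-\nu_1)b\ge0.
\end{align*}
So all eigenvalues of $-L$ on $\PP_2/\PP_1$ are at least $\nu_1$, and Theorem \ref{T1} gives $\gap(L)=\nu_1$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

We use the self-similarity of the Dirichlet process, see \cite[Section 4.1]{GV}. Let $\rho$ have law $\DP$, and let $\mathbf B=(B_1,\dots,B_n)$ be a partition with $\alpha_i^{\mathbf B}:=\alpha(B_i)>0$. Then $x:=(\rho(B_i))_{i\le n}$ has law $\mu_{\alpha^{\mathbf B}}$. Moreover, the measures $\rho(\cdot\cap B_i)/\rho(B_i)$ are independent of each other and of $x$, with means $\alpha(\cdot\cap B_i)/\alpha(B_i)$.

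\begin{proof}[Proof of Theorem \ref{T4}]
For $i\ne j$ and measures $\sigma,\sigma'$ on $E$, put
$$c_{ij}(\sigma,\sigma'):=\int_{B_i\times B_j}c\,\dd\sigma\,\dd\sigma',\qquad c_{ij}^{\mathbf B}:=\frac{c_{ij}(\alpha,\alpha)}{\alpha_i^{\mathbf B}\alpha_j^{\mathbf B}}.$$
Self-similarity gives
\begin{equation}\label{ss}
\E\big(c_{ij}(\rho,\rho)\mid x\big)=c_{ij}^{\mathbf B}x_ix_j,\qquad\E\big(c_{ij}(\alpha,\rho)\mid x\big)=c_{ij}^{\mathbf B}\alpha_i^{\mathbf B}x_j.
\end{equation}
Let $L^{\mathbf B}$ and $\EE^{\mathbf B}$ be the operator \eqref{L} and the form \eqref{IP} for the parameters $(\alpha^{\mathbf B},c^{\mathbf B})$. For $f(\rho)=F(x)$, \eqref{ss} implies
\begin{equation}\label{agg}
\EE^{(\infty)}(f,f)=\EE^{\mathbf B}(F,F)<\infty.
\end{equation}
Any two functions of $\mathscr FC^2$ can be written over a common partition. Cells of $\alpha$-measure zero are almost surely $\rho$-null and can be absorbed into other cells. In particular, by \eqref{agg}, the form depends only on the class of $f$ in $L^2(\DP)$. The class $\mathscr FC^2$ is dense in $L^2(\DP)$, by martingale convergence along a generating sequence of partitions.

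(1) Suppose first that $c$ is bounded. Then
$$L^{(\infty)}f(\rho):=\sum_{i<j}\Big\{c_{ij}(\rho,\rho)(\partial_i-\partial_j)^2F(x)+\big(c_{ij}(\alpha,\rho)-c_{ij}(\rho,\alpha)\big)(\partial_i-\partial_j)F(x)\Big\}$$
is bounded, and it does not change when the partition is refined. By \eqref{ss}, its conditional expectation given $x$ is $L^{\mathbf B}F(x)$. Hence \eqref{IP} and \eqref{agg} give $\EE^{(\infty)}(f,g)=-\DP(fL^{(\infty)}g)$ for $f,g\in\mathscr FC^2$, so the form is closable.

A nonnegative quadratic form is closable if and only if it is lower semicontinuous on its domain. For general $c$, the form is the supremum of the forms associated with $\min\{c,k\}$, $k\ge1$, so it is again closable. The Markov property follows from the chain rule.

(2) As $\mathscr FC^2$ is a core, it suffices to show that $\EE^{(\infty)}(f,f)\ge\lambda^{(\infty)}\DP(f^2)$ for centred $f(\rho)=F(x)$ in this class. If the graph of $c^{\mathbf B}$ is disconnected, a nonconstant linear function has zero energy, so $\lambda^{(\infty)}=0$ and there is nothing to prove. Otherwise, Theorem \ref{T1} shows that $\gap(L^{\mathbf B})$ is attained by a polynomial of degree at most two in $x$. By \eqref{agg}, $\gap(L^{\mathbf B})\ge\lambda^{(\infty)}$, and therefore
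$$\EE^{(\infty)}(f,f)=\EE^{\mathbf B}(F,F)\ge\gap(L^{\mathbf B})\,\mu_{\alpha^{\mathbf B}}(F^2)\ge\lambda^{(\infty)}\DP(f^2).\qedhere$$
\end{proof}

\end{document}
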